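\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,setspace}

\newtheoremstyle{dotless}{}{}{}{}{\bfseries}{}{ }{}
\theoremstyle{dotless}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{res}{Result}
\newtheorem{ax}{Axiom}
\newtheorem{ex}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\noi}{\noindent}
\renewcommand{\qed}{\hfill$\blacksquare$}

\title{A short proof of a characterization of\\ lexicographic preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\onehalfspacing

\begin{abstract}\noi Goswami, Mitra and Sen characterized lexicographic preferences on $\R^n_+$ by four axioms: strong monotonicity, mild continuity, inclusion of marginally improved alternatives (IMIA) and nonreversibility under additional attributes. This paper gives a short, self-contained proof of their theorem. It has three steps: (i) a single application of IMIA rules out indifference when there are two attributes, (ii) the pairs of alternatives that involve a tradeoff form a convex set, so without indifference the same attribute wins every tradeoff and (iii) with more attributes, the order of importance is the ranking of the unit vectors. The classification of closed unhappy sets, on which the original proof rests, is not needed.
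\end{abstract}

\noi{\bf Keywords:} lexicographic preferences; mild continuity; unhappy set; antisymmetry; connectedness

\section{Introduction}

Suppose an individual ranks alternatives that are described by finitely many attributes, more of each being better. Some comparisons involve a tradeoff, with one alternative ahead in one attribute and behind in another. A lexicographic preference settles all of them by a fixed list of priorities: the first attribute on the list in which the alternatives differ decides. A characterization of such preferences therefore has to explain why the sizes of the gains and losses play no role.

Fishburn (1975) assumes this outright in his noncompensation axiom, and derives the priorities by an argument modeled on Arrow's impossibility theorem. Mitra and Sen (2014) give another proof of Fishburn's result. Petri and Voorneveld (2016) keep noncompensation and combine it with a robustness property, while Lahiri (2025) uses a condition similar to noncompensation that refers to a given order of the attributes.

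Goswami, Mitra and Sen (2022a), henceforth GMS, do without noncompensation.\footnote{Numbered statements of GMS refer to the version arXiv:2108.03280 dated July 31, 2021. Goswami, Mitra and Sen (2022b) characterize semi-lexicographic preferences on products of linearly ordered spaces by another set of axioms.} They impose three axioms on the preferences induced on pairs of attributes: strong monotonicity, a weak form of continuity called mild continuity, and a condition called IMIA on closed ``unhappy sets", which generalize lower contour sets. A fourth axiom, nonreversibility under additional attributes (NRAA), links the induced preferences to the original one. Their main theorem says that these four axioms hold exactly for lexicographic preferences. This paper gives a simpler proof of that theorem under the same hypotheses. To our knowledge, the argument of GMS is the only earlier proof.

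\subsection{Use of connectedness}

Most of the work in GMS concerns two attributes. They show that the closure of a lower contour set is unhappy, study the least upper bounds of its horizontal and vertical sections, deduce that it is a strip, show that all these strips are parallel and finally compute their widths.

We look instead at the set of all pairs $(x,y)$ in which $x$ is ahead in attribute $1$ and $y$ is ahead in attribute $2$. This set is convex. By mild continuity, the pairs won by $x$ form an open part of it, and so do the pairs won by $y$. Hence the winner can change only if there is a tie somewhere. But a tie between $x$ and $y$ makes their common lower contour set closed, and IMIA then puts an improvement of $x$ into the lower contour set of $x$, which is impossible.

Splitting a space of pairs into two open sets according to the direction of preference is an idea of Eilenberg (1941), who applied it to continuous linear orders on connected spaces; see Khan and Uyan{\i}k (2020) for an account. Here it is applied to the pairs that involve a tradeoff, where mild continuity is enough.

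\subsection{The results}

Theorems \ref{two}--\ref{main} recover the three theorems of GMS with the same numbers. Theorem \ref{two} has one additional equivalent statement: given strong monotonicity and mild continuity, the IMIA requirement says precisely that no two distinct alternatives are indifferent. No result of GMS is used in the proofs, and the only fact taken from topology is that convex sets are connected. Table 1 compares the two proofs that the axioms are sufficient.

\begin{center}
{\bf Table 1 Steps of the two proofs}

\medskip{\small
\begin{tabular}{|p{3.1cm}|p{4.6cm}|p{3.6cm}|}
\hline
Step & GMS & This paper\\ \hline
Obtaining closed unhappy sets & Boundaries and closures (Propositions 1--2, Corollary 2) & One lower contour set (Lemma \ref{tie})\\ \hline
Using IMIA & Bounds on all sections, then strips (Lemmas A1 and 2) & One clause, applied to one pair\\ \hline
Finding the leading attribute of a pair & Direction and width of the strips (Lemma 2, Theorem 1) & A convex set is connected\\ \hline
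Ordering the attributes & Transitivity of an auxiliary relation, from NRAA (Lemma 3, Observation 1) & Rank the unit vectors\\ \hline
From two attributes to $n$ & Chain of alternatives (Theorem 3) & The same idea, as an induction\\ \hline
\end{tabular}}
\end{center}

\noi The last step is due to GMS in substance, and so is the routine check that the axioms are necessary.

Section \ref{frame} fixes the notation and recalls the concepts of GMS. Section \ref{sectwo} treats two attributes, and Section \ref{secmore} proves the main result. Section \ref{disc} discusses what the proof shows about the axioms. The two lemmas are proved in the Appendix.

\section{The analytical framework}\label{frame}

The attributes are indexed by $N=\{1,\ldots,n\}$, where $n\geq 2$, and the alternatives are the points of $X=\R^n_+$. Open sets, closed sets and neighborhoods are taken relative to $X$ in the Euclidean topology. For $S\subseteq N$, $x^S$ is the vector of coordinates of $x$ in $S$. The notation $x\geq y$ means $x_i\geq y_i$ for all $i$, and $x>y$ means $x_i>y_i$ for all $i$.

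A {\it preference} is always a complete and transitive binary relation $\succsim$, with strict part $\succ$ and indifference part $\sim$. It is {\it strong monotone} if $x\geq y$ and $x\neq y$ imply $x\succ y$, and {\it antisymmetric} if $x\sim y$ implies $x=y$. We write $L(x)=\{z\in X\mid x\succsim z\}$ for the lower contour set of $x$.

\begin{defn}\label{lex}
A preference on $X$ is {\it lexicographic} if the attributes can be relabeled so that, for all $x\neq y$, we have $x\succ y$ if and only if $x_m>y_m$, where $m=\min\{i\mid x_i\neq y_i\}$.
\end{defn}

It is enough to verify the `if' part of this definition, since the `only if' part then follows by exchanging $x$ and $y$.

\subsection{Some useful concepts}

The following three definitions are taken from GMS.

\begin{defn}
Alternatives $x,y$ are {\it totally different} if they agree in no coordinate. A preference is {\it mildly continuous} if, whenever $x,y$ are totally different and $x\succ y$, there are neighborhoods $V$ of $x$ and $W$ of $y$ such that $v\succ w$ for all $v\in V$ and $w\in W$.
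\end{defn}

\begin{defn}
A set $A\subseteq X$ is {\it unhappy} if $y\succ x$ whenever $x\in A$ and $y\in X\sm A$.
\end{defn}

Every lower contour set is unhappy, and an unhappy set that contains $x$ contains all of $L(x)$.

\begin{defn}
For nonempty $S\subseteq N$, the {\it induced preference} $\succsim_S$ on $\R^{|S|}_+$ is given by
$$x^S\succsim_S y^S\iff (x^S,0^{N\sm S})\succsim (y^S,0^{N\sm S}).$$
\end{defn}

Induced preferences inherit completeness and transitivity. We also need the following standard fact, which follows from the connectedness of $[0,1]$ by restricting to a line segment.

\begin{res}\label{conn}
{\it A convex subset of a Euclidean space is connected, that is, it is not the union of two disjoint, nonempty, relatively open sets.}
\end{res}

\section{Lexicographic preferences with two attributes}\label{sectwo}

In this section $X=\R^2_+$. The pairs that involve a tradeoff are collected in the set
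$$C=\{(x,y)\in X\times X\mid x_1>y_1\mbox{ and }x_2<y_2\}.$$
Being defined by linear inequalities, $C$ is a convex subset of $\R^4$. The two members of any pair in $C$ are totally different.

\subsection{Inclusion of marginally improved alternatives}

\begin{defn}\label{imia}
(GMS) An unhappy set $A\subseteq\R^2_+$ satisfies {\it inclusion of marginally improved alternatives} (IMIA) if, for all totally different $x,y\in A$:
\begin{enumerate}[(i)]
\item when $y>x$, the set $A$ contains some $z$ with $y>z>x$;
\item when $(x,y)\in C$, it contains $(x_1,s)$ for some $s$ with $x_2<s<y_2$;
\item when $(y,x)\in C$, it contains $(r,x_2)$ for some $r$ with $x_1<r<y_1$.
\end{enumerate}
\end{defn}

The first lemma, which is also Lemma 1 of GMS, is needed only for the necessity of the axioms.

\begin{lem}\label{nec}
{\it IMIA holds for every closed unhappy set of a lexicographic preference on $\R^2_+$.}
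\end{lem}
\noi{\bf Proof} See the Appendix. \qed

\subsection{Indifference and connectedness}

Mild continuity does not in general make $L(x)$ closed, because it says nothing about the points on the horizontal and vertical lines through $x$. If $x$ is indifferent to a totally different $y$, however, all but two of those points can be compared with $y$ instead. This is the idea behind the next lemma.

\begin{lem}\label{tie}
{\it Let $\succsim$ be a strong monotone and mildly continuous preference on $\R^2_+$. If $(x,y)\in C$ and $x\sim y$, then $L(x)$ is closed.}
\end{lem}
\noi{\bf Proof} See the Appendix. \qed

\begin{thm}\label{two}
{\it For a preference $\succsim$ on $\R^2_+$, the following are equivalent.}
\begin{enumerate}
\item[(T1)] {\it It is strong monotone and mildly continuous, and all its closed unhappy sets satisfy IMIA.}
\item[(T2)] {\it It is strong monotone, mildly continuous and antisymmetric.}
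\item[(T3)] {\it It is lexicographic.}
\end{enumerate}
\end{thm}

\noi{\bf Proof} (T1)$\Rightarrow$(T2): Suppose $x\sim y$ and $x\neq y$. Strong monotonicity excludes both $x\geq y$ and $y\geq x$, so after exchanging $x$ and $y$ if necessary, $(x,y)\in C$. The unhappy set $L(x)$ contains $x$ and $y$, and it is closed by Lemma \ref{tie}. By Definition \ref{imia}(ii), it contains $(x_1,s)$ for some $s>x_2$. This contradicts strong monotonicity.

(T2)$\Rightarrow$(T3): By completeness and antisymmetry, $C$ is the disjoint union of
$$C_1=\{(x,y)\in C\mid x\succ y\}\quad\mbox{and}\quad C_2=\{(x,y)\in C\mid y\succ x\}.$$
Both sets are open in $C$ by mild continuity, so Result \ref{conn} gives $C=C_1$ or $C=C_2$. Suppose $C=C_1$. Let $x\neq y$, with $x$ larger in the first coordinate in which they differ. Then either $x\geq y$ or $(x,y)\in C$, and in both cases $x\succ y$. So $\succsim$ is lexicographic with attribute $1$ first. If $C=C_2$, the same argument applies with the attributes exchanged.

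(T3)$\Rightarrow$(T1): Let attribute $1$ come first. Strong monotonicity is clear. If $x\succ y$ and $x,y$ are totally different, then $x_1>y_1$. This inequality persists near $x$ and $y$, which gives mild continuity. Lemma \ref{nec} gives IMIA. \qed

\section{Lexicographic preferences with more than two attributes}\label{secmore}

\subsection{Pairwise lexicographic preferences}

Following GMS, call $\succsim$ {\it pairwise lexicographic} if $\succsim_S$ is lexicographic whenever $|S|=2$. Their first three axioms concern these induced preferences.

\begin{ax}\label{a1} Whenever $|S|=2$, $\succsim_S$ is strong monotone.\end{ax}
\begin{ax}\label{a2} Whenever $|S|=2$, $\succsim_S$ is mildly continuous.\end{ax}
\begin{ax}\label{a3} Whenever $|S|=2$, all closed unhappy sets of $\succsim_S$ satisfy IMIA.\end{ax}

\begin{thm}\label{pair}
{\it A preference on $\R^n_+$ satisfies Axioms \ref{a1}--\ref{a3} if and only if it is pairwise lexicographic.}
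\end{thm}
\noi{\bf Proof} Apply Theorem \ref{two} to each $\succsim_S$ with $|S|=2$. \qed

\subsection{Nonreversibility under additional attributes}

The fourth axiom of GMS carries a strict induced preference over to any common levels of the remaining attributes.

\begin{ax}\label{a4} (NRAA) If $|S|=2$, the alternatives $x,y\in X$ agree outside $S$, and $x^S\succ_S y^S$, then $x\succ y$.\end{ax}

\subsection{The main result}

\begin{thm}\label{main}
(GMS) {\it For a complete and transitive relation $\succsim$ on $\R^n_+$, $n\geq 3$, the following are equivalent.}
\begin{enumerate}
\item[(L1)] {\it It satisfies Axioms \ref{a1}--\ref{a4}.}
\item[(L2)] {\it It is lexicographic.}
\end{enumerate}
\end{thm}

\noi{\bf Proof} (L2)$\Rightarrow$(L1): Two distinct alternatives that agree outside $S$ are ranked by the first attribute of $S$ in which they differ, whatever their common levels outside $S$. So Axiom \ref{a4} holds and $\succsim$ is pairwise lexicographic. Theorem \ref{pair} gives Axioms \ref{a1}--\ref{a3}.

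(L1)$\Rightarrow$(L2): By Theorem \ref{pair}, $\succsim$ is pairwise lexicographic. Let $e^i$ be the $i$-th unit vector. For $i\neq j$, attribute $i$ comes first in $\succsim_{\{i,j\}}$ exactly when $e^i\succ e^j$. In particular no two unit vectors are indifferent, so we can relabel the attributes to have
$$e^1\succ e^2\succ\cdots\succ e^n.$$
In every pair of attributes, the one with the smaller label now comes first.

Let $x\neq y$, $D=\{i\mid x_i\neq y_i\}$ and $m=\min D$, and suppose $x_m>y_m$. We show $x\succ y$ by induction on $|D|$. If $|D|\leq 2$, take $S\supseteq D$ with $|S|=2$. Then $x^S\succ_S y^S$, and Axiom \ref{a4} gives $x\succ y$. If $|D|\geq 3$, take $k\in D\sm\{m\}$ and define $z\in X$ by
$$z_m=(x_m+y_m)/2,\qquad z_k=y_k,\qquad z_i=x_i\mbox{ for }i\neq m,k.$$
Then $x,z$ differ exactly on $\{m,k\}$, and $z,y$ differ exactly on $D\sm\{k\}$. Both sets have fewer elements than $D$ and have minimum $m$. Since $x_m>z_m>y_m$, the induction hypothesis gives $x\succ z\succ y$. \qed

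\section{Discussion on the axioms}\label{disc}

\subsection{IMIA, antisymmetry and noncompensation}

The proof uses Axiom \ref{a3} only to exclude indifference, so other conditions can take its place. A strong monotone preference is {\it noncompensatory}, in the sense of Fishburn (1975), if whether $x\succ y$ holds depends only on the signs of the differences $x_i-y_i$.

\begin{cor}\label{alt}
{\it Theorems \ref{pair} and \ref{main} remain true if Axiom \ref{a3} is replaced by any one of the following conditions, imposed whenever $|S|=2$.}
\begin{enumerate}[(a)]
\item {\it $\succsim_S$ is antisymmetric.}
\item {\it Definition \ref{imia}(ii) holds for those lower contour sets of $\succsim_S$ that are closed.}
\item {\it $\succsim_S$ is noncompensatory.}
\end{enumerate}
\end{cor}

\noi{\bf Proof} Assume Axioms \ref{a1} and \ref{a2}. By Theorem \ref{two}, Axiom \ref{a3} is equivalent to (a). It contains (b) as a special case, and it implies (c) because lexicographic preferences are noncompensatory. Conversely, the proof of (T1)$\Rightarrow$(T2) shows that (b) implies (a). Finally, if (a) fails, then $x\sim_S y$ for some $(x,y)\in C$. For $x_2<s<y_2$, the point $w=(x_1,s)$ satisfies $w\succ_S x\sim_S y$ and $(w,y)\in C$. The pairs $(x,y)$ and $(w,y)$ have the same signs but are ranked differently, so (c) fails. \qed

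\medskip The version with condition (c) is Corollary 3 of GMS.

\subsection{Mild continuity and connectedness}

The first example shows that Lemma \ref{tie} needs mild continuity. The second shows that the step from antisymmetry to a lexicographic preference can fail on a disconnected domain.

\begin{ex}
The lexi-max preference on $\R^2_+$ (see Example 2 of GMS) compares the larger coordinates of two alternatives first and the smaller coordinates next. It is strong monotone, and $x=(4,2)$ is indifferent to $y=(2,4)$. Yet $L(x)$ is not closed: it contains $(t,3)$ for all $0\leq t<4$, but not $(4,3)$.
\end{ex}

\begin{ex}
On $\mathbb{Q}^2_+$, the function $u(x)=x_1+\sqrt{2}\,x_2$ represents a strong monotone, continuous and antisymmetric preference. This preference is not lexicographic, since $(2,0)\succ(0,1)\succ(1,0)$.
\end{ex}

\section*{Appendix}

\noi{\bf Proof of Lemma \ref{nec}} Let attribute $1$ come first, let $A$ be closed and unhappy, and let $x,y\in A$ be totally different. Then $a=\max\{x_1,y_1\}$ is positive. Every $z$ with $z_1<a$ lies in $L(x)$ or in $L(y)$, hence in $A$. As $A$ is closed, it contains $[0,a]\times\R_+$. In particular it contains the whole rectangle with opposite corners $x$ and $y$, which gives all three clauses of Definition \ref{imia}. \qed

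\bigskip\noi{\bf Proof of Lemma \ref{tie}} Since $x\sim y$, the complement of $L(x)$ is
$$U=\{z\in X\mid z\succ x\}=\{z\in X\mid z\succ y\}.$$
We show that $U$ contains a neighborhood of each $z\in U$. If $z$ is totally different from $x$ or from $y$, this follows from mild continuity.

Otherwise $z$ shares a coordinate with $x$ and a coordinate with $y$. As $x$ and $y$ share none, $z$ is $(y_1,x_2)$ or $(x_1,y_2)$. The first point is worse than $x$ by strong monotonicity, so $z=(x_1,y_2)$. Fix $s$ with $x_2<s<y_2$. Then $(x_1,s)\succ x\sim y$, and $(x_1,s)$ is totally different from $y$. By mild continuity, $(r,s)\succ y$ for some $r$ with $y_1<r<x_1$. By strong monotonicity, $U$ contains the open set $\{w\in X\mid w>(r,s)\}$, and this set contains $z$. \qed

\section*{References}

\noi Eilenberg S (1941) Ordered topological spaces. {\it American Journal of Mathematics} 63(1):39-45.

\smallskip\noi Fishburn PC (1975) Axioms for lexicographic preferences. {\it Review of Economic Studies} 42(3):415-419.

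\smallskip\noi Goswami MP, Mitra M, Sen D (2022a) A characterization of lexicographic preferences. {\it Decision Analysis} 19(2):170-187. arXiv:2108.03280.

\smallskip\noi Goswami MP, Mitra M, Sen D (2022b) Expanding and confusing space of alternatives: A case for lexicographic preferences. {\it Journal of Mathematical Psychology}, article 102651.

\smallskip\noi Khan MA, Uyan{\i}k M (2020) Binary relations in mathematical economics: On the continuity, additivity and monotonicity postulates in Eilenberg, Villegas and DeGroot. arXiv:2007.01952.

\smallskip\noi Lahiri S (2025) Lexicographic preferences over random availability functions. arXiv:2505.12997.

\smallskip\noi Mitra M, Sen D (2014) An alternative proof of Fishburn's axiomatization of lexicographic preferences. {\it Economics Letters} 124(2):168-170.

\smallskip\noi Petri H, Voorneveld M (2016) Characterizing lexicographic preferences. {\it Journal of Mathematical Economics} 63:54-61.

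\end{document}
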